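\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\def\AA{{\mathbb{A}}}\def\CC{{\mathbb{C}}}\def\PP{{\mathbb{P}}}\def\QQ{{\mathbb{Q}}}
\def\cE{{\mathcal{E}}}\def\cH{{\mathcal{H}}}\def\cI{{\mathcal{I}}}\def\cJ{{\mathcal{J}}}
\def\cK{{\mathcal{K}}}\def\cL{{\mathcal{L}}}\def\cM{{\mathcal{M}}}\def\cN{{\mathcal{N}}}
\def\cO{{\mathcal{O}}}\def\cR{{\mathcal{R}}}\def\cX{{\mathcal{X}}}\def\cY{{\mathcal{Y}}}
\def\cZ{{\mathcal{Z}}}\def\fb{{\mathfrak b}}
\def\git{/\hspace{-1mm}/}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
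\DeclareMathOperator{\Hom}{Hom}

\title{On the K-moduli of linear sections of the spinor tenfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y. Liu and L. Manivel identified the GIT moduli space of codimension four sections of the
spinor tenfold with the moduli space $w\PP(2,3,5,6)$ of Kummer surfaces, and asked how it
compares with K-moduli. We prove that it is a connected component of the K-moduli space,
and that the two moduli stacks coincide. More generally, in every codimension up to five,
a linear section is K-semistable, K-polystable or K-stable exactly when it has the
corresponding GIT property. The range is optimal: the statement fails in codimensions six
and seven. In particular we determine which Mukai sixfolds of genus seven are
K\"ahler-Einstein, and we show that all smooth Mukai fivefolds of genus seven are
K-semistable.
\end{abstract}
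\maketitle

\section{Introduction}

This paper takes up a question of Y. Liu and L. Manivel \cite[Section 5]{LM}, who asked how
their moduli spaces of linear sections of the spinor tenfold are related to the moduli of
K-polystable Fano varieties.

\smallskip
Let $X\subset\PP(\Delta_+)$ be the spinor tenfold. A $k$-dimensional subspace $K$ of the
dual half-spin representation $\Delta_-$ defines a section $X_K=X\cap\PP(K^\perp)$. For $K$
general and $k\le 7$, this is a Fano manifold of dimension $10-k$, index $8-k$ and genus
seven. Kuznetsov studied the small codimensions in \cite{Kuz}. Moduli first appear for
$k=4$, and the main theorem of \cite{LM} states that
$$G(4,\Delta_-)\git Spin_{10}\simeq w\PP(2,3,5,6)$$
is also the moduli space of Kummer surfaces. This is a statement about a quotient of a
Grassmannian. It does not tell us which of the sixfolds carry K\"ahler-Einstein metrics,
nor whether the limits of such metrics are still sections of $X$.

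\smallskip
K-stability was understood at the two ends of the range. The smooth hyperplane section is
K-unstable \cite{Del}. In codimension two, Kanemitsu showed that the general section is
K\"ahler-Einstein and that the special one is not \cite{Kan}. Smooth threefold sections are
K-stable by Abban and Zhuang \cite{AZ}. We know of no earlier proof that a section of
codimension three, four or five is K-semistable. A recent theorem of Abban and Hattori
\cite{AH} does identify GIT stability of $K$ with K-stability of $X$ endowed with the linear
system $K$, but only when the latter is given a sufficiently small weight.

\smallskip
We follow the moduli continuity method of \cite{MM,OSS,SS,LX,Liu}. Its first step is to show
that the hyperplane class stays Cartier on a K-semistable limit, and this is usually deduced
from bounds on local volumes. Here the anticanonical volume is less than half that of
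projective space, so the basic bound leaves room for points of index two. We use instead the
vanishing of sections at a point of the \emph{smooth} fibers, and carry it to the limit with
multiplier ideals. (For limits of cubic hypersurfaces, K. Liu and H. Xu \cite{KLiuXu} have
also recently obtained the Cartier property, in an argument involving basis divisors.) Once
the polarization is known to be free, the syzygies of canonical curves of genus seven
\cite{Sch,Muk} take over, and we get:

\smallskip\noindent {\bf Proposition.}
{\it A K-semistable limit of smooth sections of $X$ of dimension at least five is again a
linear section of $X$.}

\smallskip
The method also needs one K-semistable member to start from. Our proof of the previous
statement tolerates a boundary and a small amount of instability. This lets us vary the
coefficient of a hyperplane section, as in \cite{ADL}, and check that no wall is met before
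the pair degenerates to a cone. The outcome is an induction on the codimension.

\smallskip\noindent {\bf Proposition.}
{\it Let $K'\subset K$ be GIT semistable of dimensions $k-1$ and $k$, where $3\le k\le 5$,
and suppose they define smooth sections. If $X_{K'}$ is K-semistable, so is $X_K$.}

\smallskip
Putting the two together, we obtain our main result. In its statement, K-semistability of
$X_K$ includes being a klt Fano variety of dimension $10-k$.

\medskip\noindent {\bf Theorem.}
{\it Let $1\le k\le 5$ and $K\in G(k,\Delta_-)$. Then $X_K$ is K-semistable (resp.
K-polystable, K-stable) if and only if $K$ is GIT semistable (resp. polystable, stable).
For $2\le k\le 5$, the stack
$$[G(k,\Delta_-)^{ss}/PSO_{10}]$$
is a connected component of the K-moduli stack. In particular $w\PP(2,3,5,6)$ is the
K-moduli space of Mukai sixfolds of genus seven.

For $k=6$ and $k=7$ the equivalence fails: for some GIT semistable $K$, the scheme $X_K$ is
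not an integral variety of dimension $10-k$.}

\medskip
Thus the comparison is settled over the whole Fano range. We do not describe the K-moduli
spaces for $k=6,7$, and we do not decide whether smooth fourfold sections are K-stable.

\smallskip
Section 2 collects what we need about the spinor tenfold and K-stability. Sections 3 and 4
deal with degenerations: we first remove the base points of the polarization, and then
classify the limits. The Theorem is proved for $k\le 5$ in Section 5, where we also spell
out its consequences for smooth sections. Section 6 contains the counterexamples. We work
over $\CC$.

\section{The spinor tenfold}

We keep the notation of \cite{LM,Kuz}, where the following facts can be found. The variety
$X$ is arithmetically Gorenstein, of degree $12$ and index $8$. Its ideal is generated by the
ten components of an equivariant quadratic map $\gamma:\Delta_+\to V_{10}$. If $q$ is the
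quadratic form on $V_{10}$ and a dot denotes Clifford multiplication, then
\begin{equation}\label{fierz}
q(\gamma(\psi))=0,\qquad \gamma(\psi)\cdot\psi=0\qquad\text{for all }\psi\in\Delta_+.
\end{equation}
A pure spinor $\psi$ is annihilated by a maximal isotropic space $U_\psi\subset V_{10}$,
which is also the image of the differential of $\gamma$ at $\psi$.

There are two kinds of maximal linear spaces in $X$. Along a maximal $\PP^3$, all the $U_\psi$
contain a fixed isotropic plane. A $\PP^4$ has the form
$\PP(V_{10}\cdot\psi')\simeq\PP(V_{10}/U_{\psi'})$ for a pure spinor $\psi'\in\Delta_-$, and
at its point $[v\cdot\psi']$ we have $U_{v\cdot\psi'}\subset\CC v+U_{\psi'}$.

\begin{theorem}[{\cite[Main Theorem and Theorem 0.4]{Muk}}]\label{mukai}
A smooth curve of genus seven is a linear section of $X$ if and only if it has no $g^1_4$.
In that case the ten quadrics containing its canonical model satisfy a quadratic relation,
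which is unique up to scalar and nondegenerate.
\end{theorem}

\subsection*{The stack of sections}
Let $\cM$ be the moduli stack of klt Fano varieties \cite{Xu}. For $1\le k\le 5$, let
$G^\circ\subset G(k,\Delta_-)$ be the open set where $X_K$ is klt of dimension $10-k$. The
next statement extends to singular sections arguments that are known for smooth ones
\cite{DM,IKTT,LM}.

\begin{prop}\label{stack}
The morphism $[G^\circ/PSO_{10}]\to\cM$ is an open immersion.
\end{prop}

\proof By Bott's theorem $H^{i+1}(TX(-i))=0$ for $0\le i\le 5$, so the Koszul complex gives
$H^1(TX|_{X_K})=0$. Hence every infinitesimal deformation of $X_K$ embeds in $X$. It is again
a linear section because $H^1(\cO_{X_K}(1))=0$. So our morphism is smooth, and it remains to
see that an isomorphism $X_{K_1}\to X_{K_2}$ comes from a unique element of $PSO_{10}$.

The Picard group of a klt Fano variety has no torsion, so the isomorphism is induced by a
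linear map $u:K_1^\perp\to K_2^\perp$. Comparing the quadrics on both sides, we get
$\gamma\circ u=g\circ\gamma$ for some $g\in GL(V_{10})$. Theorem \ref{mukai}, applied to a
general curve section, shows that $g$ preserves $q$ up to scalar. We rescale $u$ so that $g$
is orthogonal. Differentiating at a smooth point $[\psi]$ of $X_{K_1}$ gives
$U_{u\psi}=gU_\psi$. Thus $g\in SO_{10}$, and $g$ induces the given isomorphism. Finally, an
element of $Spin_{10}$ acting trivially on $X_K$ is a scalar on $K^\perp$. It is then a scalar
on $V_{10}$, which is spanned by $\gamma(K^\perp)$, so it is central. \qed

\subsection*{K-stability}
Let $Y$ be a klt Fano variety of dimension $n$, with $-K_Y\sim(n-2)L$ for a Weil divisor $L$
such that $L^n=12$. For a prime divisor $E$ over $Y$ we let
$$\Sigma(E)=\frac{n+1}{12}\int_0^\infty\vol(L-uE)\,du.$$
Thus $\Sigma(E)/(n+1)$ is the limit of the mean vanishing order along $E$ of an adapted basis
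of $H^0(NL)$, divided by $N$. If $H\in|L|$ and $(Y,cH)$ is a log Fano pair, its stability
threshold is
$$\delta(Y,cH)=\frac{n+1}{n-2-c}\,\inf_E\frac{A_{Y,cH}(E)}{\Sigma(E)},$$
where $A$ is the log discrepancy. The pair is K-semistable if and only if
$\delta(Y,cH)\ge 1$. We use the following results, for which \cite{Xu} is a general reference.

\begin{itemize}
\item[(K1)] Let $0<\tau<(n-2-c)\,\delta(Y,cH)$, and let $N$ be large and divisible. For every
basis $s_1,\ldots,s_p$ of $H^0(NL)$, the pair
$(Y,cH+\frac{\tau}{Np}\sum\dv(s_i))$ is klt \cite{BJ}.
\item[(K2)] A log Fano pair with $\delta<1$ has a special test configuration with negative
Futaki invariant, whose central fiber has the same $\delta$ \cite{LXZ,BLZ}.
\item[(K3)] If a special test configuration of a K-semistable pair has zero Futaki invariant,
its central fiber is K-semistable \cite[Lemma 3.1]{LWX}.
\item[(K4)] Let $H$ be a Fano manifold of dimension $n-1$ with $-K_H=rL$ and $0<r\le n$. It is
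K-semistable if and only if the projective cone over $(H,L)$ is K-semistable with boundary
$(1-\frac rn)H_\infty$ \cite{LL}, \cite[Proposition 2.11]{LZ}.
\item[(K5)] K-semistable Fano varieties of given dimension and volume form an open substack
$\cM^{Kss}\subset\cM$ of finite type. Its closed points are the K-polystable varieties, and it
has a projective good moduli space \cite{LXZ,Xu}.
\end{itemize}

\subsection*{Vanishing at a point}
The following estimate is the source of the numerical conditions in the next section.

\begin{lemma}\label{point}
Let $X_K$ be smooth of dimension $n\ge 5$, and let $E_x$ be the exceptional divisor of the
blowup of any point $x\in X_K$. Then $\Sigma(E_x)\ge n+\frac{15}{4}$.
\end{lemma}

\proof Write $\Delta_+=\wedge^0\CC^5\oplus\wedge^2\CC^5\oplus\wedge^4\CC^5$, with
$x=[\wedge^0\CC^5]$. Give the three groups of coordinates the weights $0,1,2$. This grades the
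coordinate ring of $X$, and an element of weight $j$ vanishes to order $j$ at $x$. The grading
is the sum of $\frac54$ times the degree and a rational cocharacter of $Spin_{10}$. So the mean
weight in degree $N$ is $\frac54N$, and $\Sigma(E_x)=\frac{55}{4}$ on $X$.

The dimension of the space of sections of $NL$ vanishing to a given order at $x$ is upper
semicontinuous in $K$. We may therefore take $K$ general among the spaces of linear forms
vanishing at $x$. The coordinates of weight one cut out on $X$ the union of $x$ and a $\PP^4$,
which has codimension six. So the weight one parts of a basis of $K$ form a regular sequence.
The quotient by this sequence is the graded ring of the filtration induced on the coordinate
ring of $X_K$, and this filtration bounds the order at $x$ from below.

If a ring of this kind has projective dimension $d$, its total weight in degree $N$ is
asymptotic to $12\,\Sigma\,N^{d+1}/(d+1)!$. It follows that dividing by a regular linear form
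of weight one lowers $\Sigma$ by one. Hence $\Sigma(E_x)\ge\frac{55}{4}-(10-n)$. \qed

\section{Degenerations: base points}

In this section and the next one, $5\le n\le 9$ and $c\in[0,1)$ is rational. We let $T$ be a
smooth affine curve, with a point $0$ defined by a function $t$. We shrink $T$ and make finite
base changes without changing the notation.

\subsection{Admissible degenerations}
Consider a flat projective family $\cY\to T$ with $K_\cY$ $\QQ$-Cartier, and a divisor $\cH$ on
$\cY$ containing no fiber. We assume that:
\begin{itemize}
\item over $T\setminus 0$, the family $\cY$ consists of smooth $n$-dimensional sections $X_K$
given by a morphism to the Grassmannian, and $\cH$ is a family of smooth hyperplane sections;
\item the special fiber $(Y,cH)$ is a log Fano pair, and $\delta(Y,cH)\ge\delta$ for some
$\delta\in(0,1]$.
\end{itemize}
For $c=0$ the divisor $\cH$ is only an auxiliary choice. Let $\sigma=\delta(n-2-c)/(n+1)$. Then
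\begin{equation}\label{basic}
A_Y(E)\ge A_{Y,cH}(E)\ge\sigma\,\Sigma(E)\qquad\text{for every }E\text{ over }Y.
\end{equation}
Let $\theta=1$ if $c=0$, and $\theta=(1+3c)/2$ if $c>0$. We call the degeneration
{\it admissible} if
\begin{equation}\label{adm}
\sigma\ge\frac12,\qquad\sigma>\frac{n-3}{n},\qquad
\sigma\Big(n+\frac{15}{4}\Big)+\theta>n.
\end{equation}

\begin{lemma}\label{numerics}
The inequalities \eqref{adm} hold in each of the following cases:
\begin{enumerate}
\item $c=0$ and $\delta=1$;
\item $n\ge 6$, and $(c,\delta)$ is close enough to $(c_1,1)$ for some $0\le c_1<3/n$.
\end{enumerate}
\end{lemma}

\proof For $\delta=1$ we have
$$\sigma-\frac{n-3}{n}=\frac{3-nc}{n(n+1)},\qquad
n-\sigma\Big(n+\frac{15}{4}\Big)=\frac{3(10-n)+c(4n+15)}{4(n+1)}.$$
If $c=0$, then $\sigma\ge\frac12$ and the second expression is at most $\frac58$. If $n\ge6$,
then $\frac{n-3}{n}\ge\frac12$ and the second expression is at most
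$\frac37+\frac{39}{28}c<\frac{1+3c}{2}$. In case (2) all the inequalities are therefore strict
at $(c_1,1)$, and they persist nearby. \qed

\medskip
Let $\cL$ and $L$ be the classes of $\cH$ and $H$. As the special fiber is integral, we have
$-K_\cY\sim(n-2)\cL$, so $\cL$ is $\QQ$-Cartier and $L^n=12$. By inversion of adjunction $\cY$
is klt. The sheaves $\cO_\cY(m\cL)$ are then Cohen-Macaulay \cite[Corollary 5.25]{KM}, and they
restrict to $\cO_Y(mL)$. By Kawamata-Viehweg vanishing, the algebras
$$\cR=\bigoplus_{m\ge0}H^0(\cY,m\cL),\qquad R=\bigoplus_{m\ge0}H^0(Y,mL)$$
satisfy $\cR/t\cR=R$. In particular $\dim R_1=n+6$. We write $\bar s\in R$ for the reduction of
$s\in\cR$, and $h\in\cR_1$ for an equation of $\cH$.

The cones $\widehat\cY=\Spec\cR$ and $\widehat Y=\Spec R$ are normal, with trivial canonical
class. If $(Y,B)$ is klt and $B\sim_\QQ bL$ with $b<n-2$, then $\widehat Y$ is klt with boundary
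the cone over $B$. Indeed this holds for a Veronese subring by \cite[Lemma 3.1]{Kol}, and
$\widehat Y$ is a quasi-\'etale cover of its spectrum. In particular $R$ is Cohen-Macaulay.

\subsection{Freeness of the polarization}

\begin{prop}\label{free}
For an admissible degeneration, $L$ is Cartier and globally generated.
\end{prop}

\proof Let $Z$ be the generic fiber of $\cY$ if $c=0$, and that of $\cH$ if $c>0$. A point $x$
of $Z$, which we make rational by a base change, has a lift $\xi$ to the affine cone such that
the values $z(\xi)$, for $z\in\cR_1$, are regular at $0$ and do not all vanish there. This
{\it normalized} lift is unique up to a unit. Call $m\ge1$ {\it polar} if $s(\xi)$ has a pole at
$0$ for some $s\in\cR_m$ and some $x\in Z$. By definition $1$ is not polar.

Suppose that $R_1$ vanishes at a point of $\widehat Y$ other than the vertex. This point lies on
the hypersurface $h=0$ of $\widehat\cY$, all of whose components dominate $T$. Choose a curve
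through it in this hypersurface, dominating $T$. Along the curve, all of $\cR_1$ vanishes at $0$,
but some element of some $\cR_m$ does not. Normalizing, we see that $m$ is polar. So it is enough
to prove that there is no polar integer. Suppose there is one, let $m\ge2$ be the smallest, and
let $s\in\cR_m$ have a pole.

\smallskip\noindent{\it Step 1: a tangent hyperplane.}
Let $\cZ$ be the normalization of the closure of $Z$ in $\PP(\cR_1^\vee)$. After a base change,
its special fiber is generically reduced. As a rational section of $\cO_\cZ(m)$, the element $s$
has a pole of order $e>0$ along some component $\Gamma$ of this fiber. At a general point of
$\Gamma$, the map $\cZ\to T$ is smooth, $t^es$ generates $\cO_\cZ(m)$, and the finite map
$\Gamma\to\PP^{n+5}$ is an immersion. Choose a section of $\cZ\to T$ through such a point. Let
$x\in Z$ be its generic point and $\xi$ a normalized lift.

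By Nakayama's lemma, $\cR_1$ surjects onto the relative $1$-jets of $\cO_\cZ(1)$ along the
section. After an \'etale base change, the $1$-jet of $t^es$ has an $m$-th root. So there is
$z\in\cR_1$, with $z(\xi)$ a unit, such that
$$g=z^m-t^es$$
vanishes to order at least two at $x$ on $Z$. Note that $\bar g=\bar z^m\neq0$.

\smallskip\noindent{\it Step 2: an auxiliary boundary.}
Let $\ell\subset\widehat\cY$ be the closure of the line over $x$. It has codimension $n$, and
$\widehat\cY$ is smooth at its generic point. We claim that there is an effective
$\QQ$-combination $B$ of principal divisors on $\widehat\cY$ such that
\begin{equation}\label{B}
\mathrm{mult}_\ell B\ge\theta,\qquad B|_{\widehat Y}=c\dv(\bar h)+(m-1)\dv(\bar z).
\end{equation}
If $c=0$, take $B=\frac{m-1}{m}\dv(g)$. If $c>0$, there is $\alpha\in\CC(T)$ such that
$g-\alpha hz^{m-1}$ vanishes to order two at $x$ on the generic fiber of $\cY$.

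When $\alpha$ is regular at $0$, we replace $z$ by $z-\alpha h/m$. The new $g$ has multiplicity
at least two along $\ell$. Then $B=c\dv(h)+\frac{m-1}{m}\dv(g)$ has multiplicity at least
$1+c\ge\theta$.

When $\alpha$ has a pole, we let $g'=hz^{m-1}-\alpha^{-1}g$, whose reduction is
$\bar h\bar z^{m-1}$, and we take
$$B=c\dv(g')+(1-c)\frac{m-1}{m}\dv(g).$$
Its multiplicity is at least $2c+\frac{1-c}{2}=\theta$. In both cases the restriction to
$\widehat Y$ is as in \eqref{B}.

\smallskip\noindent{\it Step 3: multiplier ideals.}
Choose a rational $\sigma'<\sigma$ that still satisfies the last inequality of \eqref{adm}. For
$N$ large and divisible, choose a basis $s_1,\ldots,s_p$ of $\cR_N$ over $\cO_{T,0}$ adapted to
the order of vanishing at $x$. This is possible because that filtration is by saturated
submodules. Let
$$D=\frac{(n+1)\sigma'}{Np}\sum_i\dv(s_i).$$
By Lemma \ref{point} and \eqref{B}, we have $\mathrm{mult}_\ell(D+B)\ge n$. Hence the multiplier
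ideal $\cJ(\widehat\cY,D+B)$ is contained in the ideal of $\ell$.

On the other hand, the $\bar s_i$ form a basis of $R_N$, and $c+(n+1)\sigma'<n-2$. By (K1), the
pair $(\widehat Y,c\dv(\bar h)+D|_{\widehat Y})$ is klt. Together with \eqref{B} this gives
$$\cJ\big(\widehat Y,(D+B)|_{\widehat Y}\big)=(\bar z^{m-1}).$$
By the restriction theorem \cite[Theorem 9.5.13]{Laz}, this ideal is contained in the image of
$\cJ(\widehat\cY,D+B)$. Therefore $z^{m-1}-ts'$ vanishes on $\ell$ for some $s'\in\cR_{m-1}$. Then
$s'(\xi)=z(\xi)^{m-1}/t$ has a pole. So $m-1$ is polar, which is a contradiction. \qed

\section{Degenerations: classification}

We keep an admissible degeneration. Our goal is the following statement, which contains the first
Proposition of the Introduction.

\begin{prop}\label{rigid}
The special fiber $Y$ is a linear section of $X$.
\end{prop}

By Proposition \ref{free}, $Y$ has Gorenstein canonical singularities. A general linear space
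$\Lambda\subset R_1^\vee$ of dimension seven cuts out a smooth curve $C$ of genus seven. Since $R$
is Cohen-Macaulay, its quotient by the equations of $\Lambda$ is the canonical ring of $C$, and the
two rings have the same syzygies. We will show that $C$ has no $g^1_4$, and then lift Mukai's
description of $C$ to $Y$.

\subsection{Three consequences of stability}
Let $M\subset R_1$ be a linear system with nontrivial base ideal $\fb$. We also write $M$ for its
moving part on a resolution, and we let $d_i=L^{n-i}M^i$. Note that $d_i=12$ when $i$ is smaller
than the codimension of the base locus.

\begin{lemma}\label{degrees}
We have $\lct(Y,\fb)\ge\frac{\sigma}{12}(d_0+\cdots+d_n)$.
\end{lemma}

\proof Let $E$ compute the threshold, and let $a=\ord_E\fb$. For $0\le u\le1$ we have
$\vol(L-uaE)\ge((1-u)L+uM)^n$. Integrating gives $\Sigma(E)\ge\frac{a}{12}\sum d_i$, and we apply
\eqref{basic}. \qed

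\begin{lemma}\label{cone}
If $L$ is very ample, then $Y\subset\PP^{n+5}$ is not a cone.
\end{lemma}

\proof Otherwise $Y$ is the cone over a hyperplane section, whose anticanonical class is $(n-3)L$.
The blowup of the vertex has log discrepancy $n-3$. Lemma \ref{degrees}, applied to the hyperplanes
through the vertex, gives $n-3\ge\sigma n$. This contradicts \eqref{adm}. \qed

\begin{lemma}\label{segre}
Suppose that a subsystem of $|L|$ maps $Y$ into a nondegenerate variety $W$ of minimal degree
$f\ge3$. Then $W$ is the Segre variety $\PP^1\times\PP^{f-1}$ or a cone over it.
\end{lemma}

\proof We first show that a nonreduced member of $|L|$ is twice a prime divisor. Suppose it contains
$2F$, with $F$ prime. Then $\vol(L-uF)\ge12(1-u/2)^n$ for $0\le u\le2$, and this gives
$\Sigma(F)\ge2$. But $\Sigma(F)\le2$ by \eqref{basic}, so equality holds for all $u$. Differentiating
at $u=0$ \cite{BFJ}, we get $L^{n-1}F=6$. So the member is $2F$.

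Now $W$ is a rational normal scroll, a Veronese surface, or a cone over one of these \cite{EH}. If
the conclusion fails, its equations therefore include
$$l_0l_2=l_1^2,\qquad l_0l_4=l_1l_3,$$
for some $l_i\in R_1$ with $l_0,l_1,l_3$ independent. Let $F$ be the polar divisor of $l_1/l_0$. The
equations give $\dv(l_0)\ge2F$ and $\dv(l_3)\ge F$. So $\dv(l_0)=2F$, and $1$, $l_1/l_0$, $l_3/l_0$
are independent sections of $\cO_Y(F)$. Every member of $|F|$ is prime, since twice it belongs to
$|L|$. Hence $|F|$ has no fixed component and is not composed with a pencil. For the system
$M\subset R_1$ spanned by products of two sections of $F$, this means that $d_0=d_1=12$ and $d_2>0$.

If $F$ were Cartier in codimension two, it would restrict to a Cartier divisor of self-intersection
$3$ on a general surface section. This contradicts Riemann-Roch, as the surface has trivial canonical
class. So $F$ fails to be Cartier along a subvariety of codimension two. That subvariety lies in the
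base locus of $M$ and in the singular locus of $Y$, so it is the center of a crepant divisor. Thus
$\lct(Y,\fb)\le1$, whereas Lemma \ref{degrees} gives $\lct(Y,\fb)>2\sigma\ge1$. \qed

\medskip
On a cone over $\PP^1\times\PP^{f-1}$ we denote by $F$ the class of the ruling over $\PP^1$, and we
let $G=L-F$. The effective classes are the nonnegative combinations of $F$ and $G$. Their degrees
are $1$ and $f-1$.

\subsection{Hyperelliptic and trigonal sections}
Suppose that $C$ is hyperelliptic. Then $|L|$ makes $Y$ a double cover of an $n$-fold $W$ of minimal
degree six. By Lemma \ref{segre}, $W$ is $\PP^1\times\PP^5$ or a cone over it, so $-K_W=nL-4F$. Over
the smooth locus of $W$, the ramification divisor is equivalent to the pullback of
$-K_W-(n-2)L=2L-4F$. But this smooth locus is covered by lines on which both $L$ and $F$ have degree
one. This is a contradiction.

So $C$ is not hyperelliptic, and by Noether's theorem $R$ is generated by $R_1$. From now on we view
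$Y$ in $\PP^{n+5}$ and $\cY$ in $\PP^{n+5}\times T$. Let $I$ be the ten-dimensional space of quadrics
containing $Y$. Restriction identifies it with the space of quadrics containing $C$.

\smallskip
Suppose that $C$ is trigonal. By Petri's theorem, $I$ cuts out a quintic surface scroll on
$\PP(\Lambda)$. Hence $Y$ lies on an $(n+1)$-fold $W$ of minimal degree five. By Lemma \ref{segre},
$W$ is a cone over $\PP^1\times\PP^4$, and its vertex is nonempty since $n+1>5$. The divisor $Y$ has
degree $12$ and meets the rulings in cubics, so its class is $3G$. Every member of $|3G|$ is a cone,
contrary to Lemma \ref{cone}.

So $C$ is not trigonal, and $I$ generates the ideal of $Y$.

\subsection{Tetragonal sections}
Suppose that $C$ has a $g^1_4$. We recall the description given by Schreyer \cite[Section 6]{Sch}.
The pencil sweeps out a quartic threefold scroll. On the corresponding $\PP^2$-bundle, $C$ is the
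complete intersection of two divisors of classes $2L-b_1F$ and $2L-b_2F$. There are two cases.
\begin{itemize}
\item[(a)] $(b_1,b_2)=(1,1)$. The space $K_{3,1}(C)$ of linear second syzygies has dimension three,
and it is that of the scroll.
\item[(b)] $(b_1,b_2)=(2,0)$. Then $C$ is a quadric section of an arithmetically Gorenstein sextic
surface. The ideal of this surface is generated by nine quadrics, and their relations are generated
by sixteen linear ones. These are all the linear syzygies of $C$, and $K_{3,1}(C)$ has dimension nine.
\end{itemize}
In particular the case does not depend on the general $\Lambda$. Let $J_\Lambda\subset I$ be the space
of quadrics containing the scroll in case (a), and the surface in case (b).

\begin{lemma}\label{constant}
The space $J_\Lambda=J$ does not depend on the general $\Lambda$.
\end{lemma}

\proof In case (a), let $N=K_{3,1}(Y)\subset\wedge^2R_1\otimes I$. For $\phi\in I^\vee$, the
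contraction $\phi(N)$ is a space of alternating forms on $R_1^\vee$. The scroll is defined by the
minors $m_{ij}$ of a $2\times4$ matrix, whose first row consists of independent linear forms
$x_1,\ldots,x_4$. One of its second syzygies is
$\sum_{i<j}\pm(x_i\wedge x_j)\otimes m_{kl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. This has two
consequences. First, $J_\Lambda^\perp$ is the four-dimensional space of those $\phi$ such that
$\phi(N)$ vanishes on $\Lambda$. Second, for $\phi$ general in $I^\vee$, the space $\phi(N)$ contains a
form of rank at least four.

Let $g$ be the dimension of the Grassmannian of the spaces $\Lambda$. The pairs $([\phi],\Lambda)$ with
$\Lambda$ general and $\phi\in J_\Lambda^\perp$ form an irreducible variety of dimension $g+3$. Being
isotropic for a nonzero alternating form imposes at least six conditions on $\Lambda$, and more than
six unless the form has rank two. Suppose $\phi(N)\ne0$ for a general pair. Since $[\phi]$ moves in
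$\PP^9$, the pairs must dominate $\PP^9$, with general fiber of codimension exactly six. This
contradicts the second consequence above. So $\phi(N)=0$ for all pairs, and
$J_\Lambda^\perp=\{\phi:\phi(N)=0\}$ is constant.

In case (b), let $N\subset R_1\otimes I$ be the space of linear syzygies. An equation $\phi_\Lambda$ of
the hyperplane $J_\Lambda$ satisfies $\phi_\Lambda(N)|_\Lambda=0$. Fix a general $\Lambda_0$, and let
$\phi$ be independent of $\phi_{\Lambda_0}$. We claim that $\dim\phi(N)\ge2$. Choose nonzero
$Q_1,Q_2\in J_{\Lambda_0}$ with $\phi(Q_1)=1$ and $\phi(Q_2)=0$. On $\Lambda_0$, their Koszul relation is
a combination of linear syzygies. Applying $\phi$, we find that $Q_2|_{\Lambda_0}$ belongs to the ideal
generated by $\phi(N)|_{\Lambda_0}$. This quadric is irreducible, since it contains a canonical curve,
and the claim follows.

Such a $\phi$ can thus be proportional to $\phi_\Lambda$ only for $\Lambda$ in a subset of codimension at
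least $14$. As $[\phi]$ moves in $\PP^9$, we get $[\phi_\Lambda]=[\phi_{\Lambda_0}]$ for $\Lambda$ general.
\qed

\begin{lemma}\label{casea}
Case {\rm (a)} does not occur.
\end{lemma}

\proof By Lemma \ref{constant}, the zero locus of $J$ has a component $W\supset Y$ of dimension $n+2$ and
minimal degree four. By Lemma \ref{segre}, it is a cone over $\PP^1\times\PP^3$ with vertex
$\Pi=\PP^{n-3}$. It is resolved by the projective bundle associated with
$\cE=\cO(1)^4\oplus\cO^{n-2}$ on $\PP^1$. We use coordinates $s_0,s_1\in H^0(F)$,
$x_1,\ldots,x_4\in H^0(G)$ and $y_1,\ldots,y_{n-2}\in H^0(L)$.

The space $I/J$ generates a subsheaf $\cN$ of $S^2\cE$. Restriction to the $\PP^2$-bundle over
$\PP(\Lambda)$ maps $\cN$ onto the sheaf $\cO(1)^2$ generated by the two equations of $C$. This map is
injective. Indeed, the strict transform of $Y$ meets a general ruling in a scheme whose general plane
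section consists of four points spanning the plane. So none of its intermediate linear sections lies in
a hyperplane, and a quadric containing both this scheme and the plane must be zero. Hence
$\cN\simeq\cO(1)^2$, and the preimage $\tilde Y$ of $Y$ is defined by two sections of $2L-F$,
$$q_i=\beta_i(x,y)+r_i(s,x),\qquad i=1,2.$$
Here $\beta_i$ is bilinear, and $r_i$ is linear in $s$ and quadratic in $x$.

The map $\tilde Y\to Y$ is an isomorphism outside $\tilde\Pi=\{x=0\}=\PP^1\times\Pi$, which has dimension
$n-2$. So $\tilde Y$ is a normal complete intersection, and the map is small, hence crepant. Let $M$ be
spanned by the $s_ix_j$. Its base locus $\Pi$ has codimension three in $Y$, and $\fb$ pulls back to the
ideal of $\tilde\Pi$. Thus $\lct(Y,\fb)\le2$, and $\lct(Y,\fb)\le1$ if $\tilde Y$ is singular along
$\tilde\Pi$. There are three possibilities.

If $\beta_1,\beta_2$ are linearly dependent, then $\tilde Y$ is singular along $\tilde\Pi$. Lemma
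\ref{degrees} gives $1\ge3\sigma$, which is false.

If they are independent but have a common factor, they involve at most two linear forms in the
$n-2\ge3$ variables $y$. Then $Y$ is a cone, contrary to Lemma \ref{cone}.

Otherwise, blow up $\tilde\Pi$ in the projective bundle. The result maps to $\PP^1\times\PP^3$, and
$M=F+G$. The strict transform of $\tilde Y$ is a complete intersection of two divisors of class $L+G$, so
$d_i=L^{n-i}M^i(L+G)^2$. For a class $\alpha$ of codimension $j\le4$ on $\PP^1\times\PP^3$, the number
$L^{n+2-j}\alpha$ equals $M^{4-j}\alpha$ computed on $\PP^1\times\PP^3$. There we have $M^4=4$, $M^3G=3$
and $M^2G^2=2$. Therefore
$$(d_0,\ldots,d_4)=(12,12,12,10,4).$$
Lemma \ref{degrees} gives $2\ge\frac{50}{12}\sigma\ge\frac{25}{12}$, which is false again. \qed

\begin{lemma}\label{caseb}
Case {\rm (b)} does not occur.
\end{lemma}

\proof By Lemma \ref{constant}, the linear syzygies of $Y$ only involve $J$. So all the relations between
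the equations of the sextic surface lift to relations in $J$. Consequently the equations of $\Lambda$ form
a regular sequence on $R_W=S^\bullet R_1/(J)$. This ring is Gorenstein, and $R=R_W/(Q)$ for a quadric $Q$
that is not a zero divisor. As $R$ is normal, so is $R_W$. It defines an $(n+1)$-fold $W$ of degree six,
with $-K_W=nL$. Write $W$ as a cone with vertex $\Pi$, possibly empty, over a variety
$W'\subset\PP^{e+4}$ of dimension $e$ that is not a cone.

\smallskip\noindent{\it Step 1: $W'$ is smooth.}
We use Fujita's method of projecting from a singular point $p$. The image $W''\subset\PP^{e+3}$ has
dimension $e$, and its degree is at least $4$ and at most $6-\mathrm{mult}_pW'$. So $p$ is a double point
and $W''$ has minimal degree four. By Lemma \ref{segre}, $W''$ is $\PP^1\times\PP^3$ or a cone over it. A
Cohen-Macaulay double point is a hypersurface singularity. The projectivized tangent cone at $p$ is
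therefore a quadric in some $\PP^e$, and it is a subscheme of $W''$. This gives an effective divisor of
degree two on $W''$ that lies in a hyperplane. Its class must be $2F$, but $L-2F$ is not effective. So no
such $p$ exists.

Thus $W'$ is a del Pezzo manifold of degree six, or an elliptic curve. By \cite{Fuj} we have $e\le4$. If
$e\ge3$, then $W'$ is $(\PP^1)^3$, or $\PP^2\times\PP^2$, or a smooth hyperplane section of the latter.

\smallskip\noindent{\it Step 2: $e\ge3$ and $Q$ does not vanish on $\Pi$.}
Since $\dim\Pi=n-e\ge1$, the vertex meets $Y$. Let $M$ be the system of hyperplanes containing it. The
exceptional divisor of the blowup of $\Pi$ in $W$ has log discrepancy $e-1$. Let $w\in\{0,1,2\}$ be the
order of $Q$ along this divisor. By inversion of adjunction, $\lct(Y,\fb)\le e-1-w$. The strict transform
of $Y$ has class $(2-w)L+wM$. Moreover $L^{n+1-i}M^i$ equals $6$ for $i\le e$, and $0$ for $i>e$. Hence
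$\sum d_i=12(e+1)-6w$. Lemma \ref{degrees} now gives $e-3\ge\frac32w$. So $e\in\{3,4\}$ and $w=0$.

\smallskip\noindent{\it Step 3: deformations of $Y$.}
Let $Z\subset\CC^\nu$ be the affine cone over $(\PP^1)^3$ or $\PP^2\times\PP^2$, with $\nu=8$ or $9$, so that
the cone over $W$ is $j^{-1}(Z)$ for a linear map $j:R_1^\vee\to\CC^\nu$. Since $Z$ is Cohen-Macaulay, varying
$(j,Q)$ gives a flat family of subschemes of $\PP^{n+5}$ over a smooth base. We claim that the tangent space
of this base surjects onto that of the Hilbert scheme at $Y$.

A tangent vector to the Hilbert scheme is a homomorphism of degree zero from the ideal of $Y$ to $R$. Its
value on $Q$ can be adjusted by varying $Q$, so we only need to consider its restriction to $J$. Since $w=0$,
the quadric $Q$ is monic in one of the coordinates on $\Pi$, and $R$ is a free graded module over the
coordinate ring $R'$ of $W'$. It is thus enough to show that the module
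$$\Hom(I_{W'},R')=\bigoplus_mH^0(N_{W'}(m))$$
is generated by the $\nu$ partial derivatives of the equations of $Z$. These derivatives define a surjection
$\cO_{W'}(1)^\nu\to N_{W'}$. By the Euler sequences, its kernel is the quotient of a sum of line bundles
$\cO_{W'}(h_i)$ by a trivial bundle, where the $h_i$ are the hyperplane classes of the factors. On each of our
three varieties, the K\"unneth formula and the restriction sequence give
$H^1(\cO_{W'}(h_i+mL))=H^2(\cO_{W'}(mL))=0$ for all $m$. So no twist of the kernel has $H^1$, and the claim
follows.

The map from the base to the Hilbert scheme is therefore smooth at our point, and its image contains a
neighborhood of $Y$. In particular the general fiber of $\cY$ lies on a quadric of rank at most four, namely the
pullback of a $2\times2$ minor. But this fiber is a smooth section of $X$, whose coordinate ring is factorial by
the Lefschetz theorem. A nontrivial relation $l_1l_2=l_3l_4$ between linear forms is impossible in such a ring.
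\qed

\subsection{The spinor embedding}
We now know that $C$ has no $g^1_4$, and we can finish the proof of Proposition \ref{rigid}.

\smallskip
Let $\cI=\ker(S^2\cR_1\to\cR_2)$, a free module of rank ten whose reduction is $I$. On the generic fiber, the
first identity in \eqref{fierz} gives a quadratic relation between the elements of $\cI$. Rescale it to a
primitive element of $S^2\cI$. Its reduction is a nonzero relation between the quadrics containing $C$, so it is
nondegenerate by Theorem \ref{mukai}. After a base change and a homothety, $\cI^\vee$ is thus a unimodular
lattice in $V_{10}\otimes\CC(T)$. After another base change, an element of $Spin_{10}(\CC(T))$ carries it to the
standard lattice. So we may assume that the generic fiber is embedded in $X$ by a linear map
$j:\cR_1^\vee\to\Delta_+\otimes\cO_{T,0}$, with reduction $j_0\ne0$, such that
$$\gamma\circ j=t^aQ,\qquad a\ge0,$$
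where the ten components of the $V_{10}$-valued quadratic map $Q$ form a basis of $\cI$. Let $Q_0$ be the
reduction of $Q$.

Suppose that $a>0$. Then $j_0$ takes values in the cone over a maximal linear space of $X$. The second identity
in \eqref{fierz} shows that $Q_0(\xi)\in U_{j_0(\xi)}$ for $\xi$ general. If the linear space is a $\PP^3$, then
$Q_0$ takes values in the orthogonal of an isotropic plane, although its components are independent. So it is some
$\PP(V_{10}/U_{\psi'})$. Then the projection $(Q_1,\ldots,Q_5)$ of $Q_0$ to $V_{10}/U_{\psi'}$ is everywhere
proportional to $j_0=(l_1,\ldots,l_5)$. If $j_0$ has rank one, the $Q_i$ are dependent. If, say, $l_1$ and $l_2$
are independent, then $Q_1l_2=Q_2l_1$ and $Q_1$ is reducible. Both are impossible, since $Y$ is integral and
nondegenerate.

Hence $a=0$, and the components of $\gamma\circ j_0$ generate the ideal of $Y$. By Lemma \ref{cone}, the map $j_0$
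is injective. It identifies $Y$ with a linear section of $X$. \qed

\section{Sections of codimension at most five}

In this section we first produce K-semistable sections by induction on the codimension. We then compare the two
moduli stacks.

\subsection{Passing to a hyperplane section}

\begin{prop}\label{induction}
Let $K'\subset K$ be GIT semistable of dimensions $k-1$ and $k$, with $3\le k\le5$. Suppose that $X_{K'}$ and $X_K$
are smooth of the expected dimensions, and that $X_{K'}$ is K-semistable. Then $X_K$ is K-semistable.
\end{prop}

\proof Let $n=11-k\ge6$ be the dimension of $X_{K'}$. The function $\delta(c)=\delta(X_{K'},cX_K)$ is continuous on
$[0,1)$, because $0\le\ord_E(X_K)\le A(E)$ for all $E$. We claim that $\delta(3/n)\ge1$.

Suppose not, and let $c_1<3/n$ be the infimum of the $c$ with $\delta(c)<1$. Since $\delta(0)\ge1$, there are rational
numbers $c\in(c_1,3/n)$ with $\delta(c)<1$ and $(c,\delta(c))$ arbitrarily close to $(c_1,1)$. By (K2), such a pair
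$(X_{K'},cX_K)$ has a special test configuration $(\cY,c\cH)$ with negative Futaki invariant, whose central fiber has
threshold $\delta(c)$. By Lemma \ref{numerics} this degeneration is admissible. By Proposition \ref{rigid}, its central
fiber is a linear section of $X$.

Compactify the test configuration over $\PP^1$. By Proposition \ref{stack}, it is a family of linear sections in the
$X$-bundle $\cX$ associated with a $PSO_{10}$-torsor. After pulling back to a finite cover $S$ of $\PP^1$, we may assume
that the torsor lifts to $Spin_{10}$. Let $\cL$ now be the relative hyperplane bundle of $\cX$, and $f$ the class of a
fiber. As $Spin_{10}$ has no characters, we have
$$K_{\cX/S}=-8\cL,\qquad \cL^{11}=0.$$
The equations of $\cY$ and $\cH$ form subbundles $\cK'\subset\cK$ of the bundle associated with $\Delta_-$. Their general
fibers are translates of $K'$ and $K$. Let $\mu'=-\deg\cK'$ and $\mu=-\deg\cK$. An invariant that does not vanish at $K$
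gives a nonzero section of a power of $\det\cK^\vee$. So $\mu\ge0$, and similarly $\mu'\ge0$.

The class of $\cY$ in $\cX$ is $\cL^{k-1}+\mu'f\cL^{k-2}$. On $\cY$ we therefore have
$$\cL^{n+1}=12\mu',\qquad K_{\cY/S}\equiv-(n-2)\cL+\mu'f,\qquad \cH\equiv\cL+(\mu-\mu')f.$$
The Futaki invariant, multiplied by the degree of the cover, is then
$$-\frac{(-K_{\cY/S}-c\cH)^{n+1}}{12(n+1)(n-2-c)^n}
=(1-c)\mu'+c\mu-\frac{n-2-c}{n+1}\mu'=\frac{3-nc}{n+1}\mu'+c\mu.$$
This is nonnegative, a contradiction. The claim follows.

So the pair $(X_{K'},\frac3nX_K)$ is K-semistable. The divisor $X_K$ has $\Sigma=1$ and log discrepancy
$\frac{n-3}{n}=\frac{n-2-3/n}{n+1}$. The special test configuration that it induces thus has zero Futaki invariant. Its
central fiber is the projective cone over $X_K$, with boundary $\frac3n$ times the divisor at infinity. We conclude by
(K3), and (K4) with $r=n-3$. \qed

\begin{coro}\label{general}
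For $2\le k\le5$, the general section of codimension $k$ is K-semistable.
\end{coro}

\proof In this range the general $K$ is GIT semistable, because the Grassmannian contains an invariant divisor. For
$k=2,3$ take the spinor quadratic complexes of \cite{Kuz,LM}. For $k=4,5$ note that $k(16-k)>\dim Spin_{10}$, so there is
a nonconstant invariant rational function. The general section of codimension two is Pasquier's variety with an action
of $G_2\times SL_2$ \cite{BFM}, and it is K\"ahler-Einstein by \cite[Theorem 0.2]{Kan}. Now apply Proposition
\ref{induction} three times, using the openness of K-semistability. \qed

\subsection{The moduli stack}
We can now prove the Theorem for $1\le k\le5$. Let $U\subset G^\circ$ be the invariant open set where $X_K$ is
K-semistable. For $k\ge2$ it is nonempty by Corollary \ref{general}. Assume for the moment that it is nonempty for the
given $k$.

By Proposition \ref{stack}, the stack $[U/PSO_{10}]$ is open in $\cM^{Kss}$. Smooth sections are dense in it. So any point
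of its closure is the special fiber of a degeneration as in Section 3, with $c=0$ and $\delta=1$. By Lemma \ref{numerics}
and Proposition \ref{rigid}, that point is a linear section. Hence $[U/PSO_{10}]$ is open and closed in $\cM^{Kss}$. By (K5)
it has a projective good moduli space $\mathsf M$. In other words, $U\to\mathsf M$ is a good quotient, and in particular an
affine morphism.

Cover $\mathsf M$ by nonempty affine open sets. The preimage of each of them is an invariant affine open subset of the
Grassmannian, so its complement is an invariant divisor. The Grassmannian has Picard rank one and $Spin_{10}$ has no
characters. This divisor is therefore the zero locus of an invariant $s_i$ of positive degree. Thus
$U=\bigcup_i\{s_i\ne0\}$ consists of GIT semistable points. Its image in the irreducible variety
$G(k,\Delta_-)\git Spin_{10}$ is the open set where the $s_i$ do not all vanish. This image is also closed, since it is the
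image of $\mathsf M$. So the $s_i$ have no common zero on the quotient, which means that
$$U=G(k,\Delta_-)^{ss}.$$

For $k=1$ there is no invariant divisor, because the complement of the open orbit in $\PP(\Delta_-)$ has codimension five.
So $U$ must be empty, as is the semistable locus.

For $2\le k\le5$ we have identified $[G(k,\Delta_-)^{ss}/PSO_{10}]$ with a connected component of $\cM^{Kss}$. On both sides,
the polystable points are the closed points, and the stable ones are the closed points with finite automorphism group. The
description of the quotient for $k=4$ is the main theorem of \cite{LM}. \qed

\subsection{Smooth sections}
Recall that a Fano manifold is K\"ahler-Einstein if and only if it is K-polystable \cite{Ber,CDS,Tia}. In codimension four,
the Theorem can be read in terms of the $\mathbb{Z}_4$-grading of $\mathfrak e_8$ used in \cite{LM}.

\begin{coro}
Let $K$ be the image of a tensor $x\in\CC^4\otimes\Delta_-$ of rank four. Then $X_K$ is K-semistable if and only if $x$ is not
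nilpotent, and K-polystable if and only if $x$ is semisimple. In particular:
\begin{enumerate}
\item a smooth sixfold $X_K$ is K\"ahler-Einstein if and only if $x$ is semisimple;
\item the sixfolds $X_K^{GL_2}$ and $X_K^{SL_2\times SL_2}$ of \cite{LM} are K\"ahler-Einstein;
\item up to isomorphism, exactly three smooth sixfolds $X_K$ are K-unstable.
\end{enumerate}
\end{coro}

\proof The nilpotent tensors form the null cone of $SL_4\times Spin_{10}$, and the semisimple ones are those with closed orbit
\cite{Vin}. The two sixfolds in (2) are defined by semisimple tensors \cite[Section 6.4]{LM}. By \cite[Section 6.2]{LM}, which
relies on de Graaf's classification, exactly three nilpotent orbits give smooth sections. These orbits are stable under scaling,
so the three sections are pairwise non-isomorphic by Proposition \ref{stack}. \qed

\begin{coro}
Every smooth fivefold $X_K$ is K-semistable. Among the four smooth sevenfolds $X_K$, the general one is K\"ahler-Einstein and the
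other three are K-unstable.
\end{coro}

\proof A pure spinor in $\Delta_-$ defines a hyperplane section that is singular along a $\PP^4$. If $k=5$ and $X_K$ is smooth,
then $K$ therefore contains no pure spinor. So the Chow form of the dual spinor tenfold is an invariant that does not vanish at
$K$. For $k=3$ there is an open orbit, with reductive stabilizer \cite[Section 4.1]{LM}. This orbit is affine, so it is the whole
semistable locus. \qed

\section{Sections of codimension six and seven}

It remains to show that the range of the Theorem cannot be extended. We modify a model from \cite[Section 6.4]{LM}. Let $A,B,D$ be
two-dimensional spaces, let $W=A\otimes B$, and consider
$$V_{10}=\wedge^2W\oplus A\otimes D=S^2A\oplus S^2B\oplus A\otimes D.$$
The group $\Gamma=SL(A)\times SL(B)\times SL(D)$ maps to $Spin_6\times Spin_4$, and the half-spin representations are
$$\Delta_-=W\otimes D\oplus W^\vee\otimes A,\qquad \Delta_+=W^\vee\otimes D\oplus W\otimes A.$$
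Choose bases $(a_i)$, $(b_i)$, $(d_i)$ of the three spaces. Using $W^\vee\simeq A\otimes B$, we define
$$K_6=S^2A\otimes B\subset W^\vee\otimes A,\qquad
K_7=K_6\oplus\CC(a_1\otimes b_1\otimes d_1+a_2\otimes b_2\otimes d_2).$$

\begin{prop}
For $k=6,7$, the space $K_k$ is GIT semistable, and $X_{K_k}$ is not an integral variety of dimension $10-k$.
\end{prop}

\proof An integral section of the expected dimension has degree $12$. But the rank one tensors in
$W^\vee\otimes D\subset K_6^\perp$ are pure spinors. So $X_{K_6}$ contains a Segre fourfold $\PP^3\times\PP^1$, and $X_{K_7}$
contains a hyperplane section of it. Both have degree four, which proves the second claim.

By Kempf's theorem \cite{Kem}, an unstable point has a destabilizing cocharacter whose weight filtration on $V_{10}$ is preserved
by the stabilizer of the point. The space $K_6$ is $\Gamma$-invariant. As a $\Gamma$-module, $V_{10}$ is a sum of three
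non-isomorphic irreducible modules on which $q$ is nondegenerate. So it has no nonzero invariant isotropic subspace, and $K_6$ is
semistable.

The space $K_7$ is invariant under the two-dimensional torus of $\Gamma$ for which $a_1,b_1,d_1$ have weights
$\alpha,\beta,-\alpha-\beta$. It is also invariant under the element that acts on each of $A,B,D$ by
$\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$, and this element exchanges opposite weights. The nonzero weights of
$V_{10}$ are $\pm2\alpha$, $\pm2\beta$, $\pm\beta$ and $\pm(2\alpha+\beta)$, each with multiplicity one. An invariant isotropic
subspace is therefore contained in the plane of weight zero. So it is one of the two lines $\wedge^2W_\pm$, where
$$W_+=\langle a_1\otimes b_1,\,a_2\otimes b_2\rangle,\qquad W_-=\langle a_1\otimes b_2,\,a_2\otimes b_1\rangle.$$
It is thus enough to test the cocharacter of $SL(W)$ with weight $\pm1$ on $W_\pm$, and its inverse. Its eigenspaces in $\Delta_-$
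are $W_\pm\otimes D\oplus W_\mp\otimes A$. They meet $K_6$ in the planes
$\langle a_1^2\otimes b_2,\,a_2^2\otimes b_1\rangle$ and $\langle a_1^2\otimes b_1,\,a_2^2\otimes b_2\rangle$. Hence each of them
meets $K_7$ in dimension at most $3<\frac72$, and neither cocharacter is destabilizing. \qed

\end{document}
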